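\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Partition regularity and the growth of coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that $n\geq 2$ and write $\mathfrak{M}_n(r)$ for the largest order of a finite Abelian group which has automorphisms $\lambda_1,\dots,\lambda_n$, and an $r$-colouring of its non-zero elements, with no monochromatic solution to the system $x_i-y_i=\lambda_iz$, $1\leq i\leq n$. We show that $\mathfrak{M}_n(r)=\exp(n^{r+O_n(\log r)})$. Thus the doubly exponential shape of Sanders' bound in Rado's theorem is necessary once the coefficients are not required to commute.

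Over finite fields of fixed characteristic the answer is $\exp(r^{n+1+o(1)})$, and the lower bound holds over prime fields too. For a residually finite group of coefficients acting on vector spaces over $\F_2$, the corresponding density problem has a singly exponential answer if and only if the group is virtually nilpotent.
\end{abstract}

\maketitle

\section{Introduction}

We are interested in how the bounds in Rado's theorem \cite{rad} depend on the number of colours. By an \textbf{$r$-colouring} of a set we mean a family of at most $r$ sets, not necessarily disjoint, which covers it.

Sanders \cite{san19} proved that if $A$ is a partition regular integer matrix and $r\geq 2$, then every $r$-colouring of $[N]:=\{1,\dots,N\}$ has a monochromatic solution to $Ax=0$ provided that
\begin{equation}\label{eqn.san}
N\geq \exp(\exp(r^{O_A(1)})).
\end{equation}
More recently \cite{san26b} he showed that over finite fields there is a bound depending only on $r$ and the number $n$ of equations, and suggested that for prime fields it might be as small as
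\begin{equation}\label{eqn.conj}
\exp(r^{O_n(1)}).
\end{equation}
One would like to know whether linear equations ever call for the second exponential in (\ref{eqn.san}), and what governs the exponent in (\ref{eqn.conj}). We shall address both questions through one family of systems.

Suppose that $G$ is a finite Abelian group and $\lambda=(\lambda_1,\dots,\lambda_n)$ is a tuple of automorphisms of $G$. Call $A\subset G$ \textbf{$\lambda$-free} if there are no $x_1,y_1,\dots,x_n,y_n,z\in A$ with
\begin{equation}\label{eqn.sys}
x_i-y_i=\lambda_iz \text{ for all }i\in[n].
\end{equation}
Equivalently, no $z\in A$ has $\lambda_iz\in A-A$ for every $i$. When $n=1$ and $\lambda_1$ is the identity this says that $A$ is sum-free. The system (\ref{eqn.sys}) satisfies Rado's columns condition: the columns of the $x_i$s and $y_i$s sum to zero, and the column of $z$ is in their span.

Write $\mathfrak{M}_n(r)$ for the supremum of $|G|$ over those $G$ and $\lambda$ for which $G\setminus\{0\}$ has an $r$-colouring by $\lambda$-free sets. Our main result is that two equations are enough for doubly exponential growth.
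\begin{theorem}\label{thm.mn}
Suppose that $n,r\geq 2$. Then
\begin{equation*}
n^{r-2}\leq \log_2\mathfrak{M}_n(r)=O_n(n^rr^2\log^{12}r).
\end{equation*}
\end{theorem}

The quantity $n^r$ arises as the number of words of length $r$ in the coefficients. When these commute there are far fewer distinct words, and we have the following.
\begin{theorem}\label{thm.ff}
Suppose that $n\geq 1$ and $r\geq 2$.
\begin{enumerate}
\item\label{pt.char} If $q$ is prime and $1\leq N\leq\lfloor r/(n+q)\rfloor^{n+1}$, then there is $\lambda\in(\F_{q^N}^*)^n$ and an $r$-colouring of $\F_{q^N}^*$ by $\lambda$-free sets. Conversely, the existence of such a colouring implies $N=O_n(r^{n+1}\log^9r)$.
\item\label{pt.prime} If $p$ is an odd prime and $\log_2p\leq\lfloor r/(2n+7)\rfloor^{n+1}$, then there is $\lambda\in(\F_p^*)^n$ with $\lambda_n=4$, and an $r$-colouring of $\F_p^*$ by $\lambda$-free sets. Conversely, the existence of such a colouring implies $\log p=O_n(r^{n+1}\log^{13}r)$. Without the requirement that $\lambda_n=4$ it implies $\log p=O_n(r^{n+2}\log^{13}r)$.
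\end{enumerate}
\end{theorem}
In particular, the $O_n(1)$ term in (\ref{eqn.conj}) must be at least $n+1$.

To describe what happens between these extremes it is convenient to ask instead how much of a group can be covered by $r$ solution-free sets, as Abbott and Wang \cite{abbwan} did for sum-free subsets of an interval. Suppose that $H$ is a group with a symmetric generating set $\{g_1,\dots,g_n\}$, and let $\gamma_H(j)$ be the size of the ball of radius $j$ in the word metric. A representation of $H$ on a finite-dimensional $\F_2$-vector space $G$ takes $(g_1,\dots,g_n)$ to a tuple $\lambda$ of automorphisms. Write $\delta_H(r)$ for the infimum of
\begin{equation*}
|G\setminus(A_1\cup\dots\cup A_r)|/|G|
\end{equation*}
over all such representations and all $\lambda$-free sets $A_1,\dots,A_r\subset G$.
\begin{theorem}\label{thm.gp}
Suppose that $H$ is residually finite and $r\geq 3$. Then
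\begin{equation*}
\lfloor r/3\rfloor\,\gamma_H(\lfloor r/3\rfloor)\leq\log_2\delta_H(r)^{-1}=O_n(r\gamma_H(r)\log^9r).
\end{equation*}
In particular, $\delta_H(r)\geq\exp(-r^{O_H(1)})$ if and only if $H$ is virtually nilpotent.
\end{theorem}
Grigorchuk's group \cite{gri} is residually finite and has intermediate growth, so there are systems for which $\log\delta_H(r)^{-1}$ is neither polynomially bounded nor exponential in $r$.

The lower bounds come from removing layers. If $U$ is a subgroup then its elements outside $\bigcap_i\lambda_i^{-1}U$ form a $\lambda$-free set, so a single colour can impose a great many new linear conditions. These colourings are relatives of the classical ones by order of magnitude or $p$-adic valuation.

The upper bounds use the strategy of Shkredov \cite[Theorem 24]{shk} and Chapman and Prendiville \cite{chapre}, in which one follows the greatest density of each colour class on a translate of a structured set. We use it in the form given by Sanders \cite{san26a}, from whom we take both the potential function and the iteration lemma. The latter rests on the work of Kelley and Meka \cite{kelmek} and Bloom and Sisask \cite{blosis}. Our addition is to separate the steps which increase a density from those which involve the coefficients. Each colour needs just one step of the second kind, and this is what produces the correct base $n$ in Theorem \ref{thm.mn}.

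We should be clear about what is not proved here. A fixed integer matrix has commuting coefficients, so Theorem \ref{thm.mn} does not show that (\ref{eqn.san}) is sharp in its original setting, nor do we improve it there. Our upper bounds are for the systems (\ref{eqn.sys}) only, and do not establish (\ref{eqn.conj}) in general.

\subsection*{Existing bounds} In the integers, Schur \cite{sch} gave a factorial bound for $x-y=z$. Cwalina and Schoen \cite[Theorem 1.5]{cwasch} obtained $\exp(r^{4+o(1)})$ for any one partition regular equation, and Sanders \cite[Theorem 1.1]{san26a} reduced this to $\exp(r^{2+o(1)})$. The case of (\ref{eqn.san}) concerning Brauer configurations is due to Chapman and Prendiville \cite{chapre}. In the other direction, Fox showed that the bound is at least exponential for every equation which is not translation invariant; see \cite[Theorem 5]{foxkle}. Doubly exponential lower bounds are known for non-linear equations such as $x-y=z^2$ \cite{san20}.

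Over finite fields, the general bound of \cite{san26b} comes from the Hales--Jewett theorem, while \cite[Theorem 1.3]{san26b} proves (\ref{eqn.conj}) for $n=1$. We know of no earlier lower bound with an exponent linear in $n$. For the qualitative theory over commutative rings and their modules the reader may consult \cite{bdhl} and \cite{byskra}.

\subsection*{Variable conventions} The letter $n$ is reserved for the number of equations and $r$ for the number of colours. When $\lambda$ is understood we shorten $\lambda$-free to \textbf{free}. Characters are denoted by $\chi$, since $\gamma$ is used for growth functions, and $\|\theta\|$ is the distance from $\theta$ to the nearest integer.

\subsection*{Big-$O$ notation} Implied constants are absolute apart from the dependencies shown in subscripts. In particular they never depend on $G$ or $\lambda$.

\section{Setup and tools}

We begin in \S\ref{ssec.lay} with the two observations from which all our colourings are built. The remaining subsections are for the upper bounds: \S\ref{ssec.bohr} concerns Bohr sets and \S\ref{ssec.inc} the density increment.

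\subsection{Layers and seeds}\label{ssec.lay} For $U,U'\subset G$ we write $U\rightarrow U'$ if
\begin{equation*}
\{z\in U:\lambda_iz\in U-U\text{ for all }i\in[n]\}\subset U'.
\end{equation*}
We do not ask that $U'\subset U$.
\begin{lemma}[Layers]\label{lem.lay}
Suppose that $U_0\rightarrow U_1\rightarrow\dots\rightarrow U_s$. Then $U_0\setminus U_s$ is covered by $s$ free sets.
\end{lemma}
\begin{proof}
The sets $A_j:=U_j\setminus U_{j+1}$ for $0\leq j<s$ cover $U_0\setminus U_s$. If $z\in A_j$ had $\lambda_iz\in A_j-A_j\subset U_j-U_j$ for all $i$ then $z$ would lie in $U_{j+1}$, which it does not.
\end{proof}
To reach a suitable $U_0$ we pay for linear conditions one at a time.
\begin{lemma}[Seeds]\label{lem.seed}
If $\xi:G\rightarrow\F_q$ is a homomorphism then $\{z:\xi(z)\neq0\}$ is a union of $q$ free sets. If $\xi:G\rightarrow\R/\Z$ is a homomorphism then $\{z:\|\xi(z)\|>1/8\}$ is a union of $8$ free sets.
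\end{lemma}
\begin{proof}
In the first case partition the set according to the value of $\xi(\lambda_1^{-1}z)$, and in the second according to which of the arcs $[a/8,(a+1)/8)$ contains this value. If $x$ and $y$ are in the same part and $x-y=\lambda_1z$, then $\xi(z)=\xi(\lambda_1^{-1}x)-\xi(\lambda_1^{-1}y)$. Hence $\xi(z)=0$ in the first case and $\|\xi(z)\|<1/8$ in the second, so $z$ is not in that part.
\end{proof}

\subsection{Bohr sets}\label{ssec.bohr} For a set $\Gamma$ of characters of $G$ and $\rho>0$, the \textbf{Bohr set} with frequency set $\Gamma$ and width $\rho$ is
\begin{equation*}
B(\Gamma,\rho):=\{x\in G:|\chi(x)-1|\leq\rho\text{ for all }\chi\in\Gamma\}.
\end{equation*}
It is symmetric and contains $0$, and $B(\Gamma,\rho)+B(\Gamma,\rho')\subset B(\Gamma,\rho+\rho')$. The next facts are standard.
\begin{lemma}[Basic properties]\label{lem.bohr}
Suppose that $G$ has exponent $q$; $d\in\N$; $|\Gamma|\leq d$; and $\rho,\eta\in(0,1]$.
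\begin{enumerate}
\item\label{pt.size} \emph{(Size)} $|B(\Gamma,\rho)|\geq\max\{q^{-d},(\rho/2\pi)^d\}|G|$;
\item\label{pt.reg} \emph{(Regularity)} there is $\rho_*\in[\rho/2,\rho]$ such that
\begin{equation*}
|B(\Gamma,\rho_*+\eta\rho/(10d))|\leq(1+\eta)|B(\Gamma,\rho_*)|.
\end{equation*}
\end{enumerate}
\end{lemma}
\begin{proof}
The Bohr set contains the common kernel of the characters in $\Gamma$, which has index at most $q^d$. The other bound in (\ref{pt.size}) is in \cite[Lemma 4.2]{schsis}, as is the estimate $|B(\Gamma,\rho)|\leq6^d|B(\Gamma,\rho/2)|$. For (\ref{pt.reg}) divide $[\rho/2,\rho]$ into $h:=\lceil4d/\eta\rceil$ equal intervals, each of length at least $\eta\rho/(10d)$. Since $(1+\eta)^h\geq2^{\eta h}\geq6^d$, the Bohr set grows by a factor of at most $1+\eta$ across one of them.
\end{proof}

\subsection{Density increments}\label{ssec.inc} Write $\mu_S$ for the uniform probability measure on a non-empty $S\subset G$, and $f\ast\nu(x):=\int f(x-y)\,d\nu(y)$. As in \cite[\S3]{san26a}, we measure the density of $A$ at the scale of a non-empty set $B$ by
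\begin{equation*}
\sigma(A,B):=\inf\{\|1_A\ast\nu\|_\infty:\nu\text{ is a probability measure supported in }B\}.
\end{equation*}
Directly from the definition we have $\sigma(A,B)\leq1$ and, for every non-empty $B'\subset B$ and every automorphism $\phi$,
\begin{equation}\label{eqn.sig}
\sigma(A,B')\geq\sigma(A,B)\quad\text{and}\quad\sigma(\phi^{-1}A,B)=\sigma(A,\phi B).
\end{equation}

Call symmetric sets $B_0\supset\dots\supset B_5$ containing $0$ an \textbf{$(m,\eta)$-chain} if
\begin{equation}\label{eqn.chain}
|B_j+4mB_{j+1}|\leq(1+\eta)|B_j|\text{ for all }0\leq j\leq4,
\end{equation}
where $4mB_{j+1}$ is the iterated sumset. The \textbf{measure of the chain} is $\mu_{B_1}\ast\mu_{B_1}\ast\mu_{B_2}\ast\mu_{B_2}$. The only deep input to our upper bounds is the following.
\begin{lemma}[Sanders]\label{lem.km}
There is an absolute $c>0$ such that for every $\epsilon\in(0,1/2]$ there are $m\in\N$ and $\eta\in(0,\epsilon]$, with
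\begin{equation*}
m=O(\log^8\epsilon^{-1})\quad\text{and}\quad\log\eta^{-1}=O(\log^2\epsilon^{-1}),
\end{equation*}
having the following property. Suppose that $B_0,\dots,B_5$ is an $(m,\eta)$-chain with measure $\mu$, and that $A,D\subset G$ satisfy
\begin{equation*}
\alpha:=\mu_{B_0}(A)\geq\epsilon,\quad\mu(D)\geq\epsilon\quad\text{and}\quad D\cap(A-A)=\emptyset.
\end{equation*}
Then there is a set $\Delta$ of at most $m$ characters with $\sigma(A,B_5\cap B(\Delta,\eta))\geq(1+c)\alpha$.
\end{lemma}
This is a special case of the Iteration Lemma of \cite[\S3]{san26a}, which holds in every finite Abelian group. In the notation of that lemma take $\delta=\epsilon$, and take $k$, $l$ and $m$ to be the least values permitted when $\alpha=\epsilon$. Then $k=O(\log\epsilon^{-1})$, $l=O(\log^2\epsilon^{-1})$ and $l\leq m=O(\log^8\epsilon^{-1})$. If $\eta$ is a small absolute multiple of $\epsilon^{4k}/m$, then the seven sumset hypotheses there follow from (\ref{eqn.chain}), and the Bohr set in the conclusion has width at least $\eta$. The first alternative of that lemma gives a positive number of pairs in $A$ with difference in $D$, which we have excluded.

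\section{An example}\label{sec.ex}

The mechanism is easiest to see when the coefficients satisfy as few relations as possible. This case gives the lower bound in Theorem \ref{thm.mn}.

Put $s:=r-2$, let $\Omega$ be the set of words of length at most $s$ in the alphabet $[n]$, including the empty word, and let $G:=\F_2^\Omega$. For $i\in[n]$ the map $w\mapsto wi$ is an injection from the words of length less than $s$ into $\Omega$, so it extends to a permutation $\pi_i$ of $\Omega$. Define the automorphism $\lambda_i$ by $\lambda_iz:=z\circ\pi_i$, and for $0\leq j\leq s$ consider the subspace
\begin{equation*}
U_j:=\{z\in G:z(w)=0\text{ for all words }w\text{ of length at most }j\}.
\end{equation*}
Suppose that $j<s$, $z\in U_j$, and $\lambda_iz\in U_j-U_j=U_j$ for all $i$. Then $z(wi)=0$ for every letter $i$ and every word $w$ of length $j$, and so $z\in U_{j+1}$. Thus
\begin{equation*}
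U_0\rightarrow U_1\rightarrow\dots\rightarrow U_s=\{0\}.
\end{equation*}
Lemma \ref{lem.lay} covers $U_0\setminus\{0\}$ by $s$ free sets; in effect, we colour $z$ by the length of the shortest word in its support. Since $U_0$ has codimension one, Lemma \ref{lem.seed} covers $G\setminus U_0$ by two more. Hence
\begin{equation}\label{eqn.low}
\log_2\mathfrak{M}_n(r)\geq|\Omega|\geq n^{r-2}.
\end{equation}

The example also suggests how to prove the upper bound. In a vector space we would maintain a subspace $U$ and look at a colour class $A$ which is dense in it. The first time that $A$ occurs we replace $U$ by $U\cap\bigcap_i\lambda_i^{-1}U$, after which every $\lambda_i^{-1}A$ is dense on some coset of $U$. This property survives when $U$ is made smaller. If $A$ occurs again then, being free, it supplies a density increment for one of the sets $\lambda_i^{-1}A$ at a small additive cost in codimension. Only the first kind of step can multiply the codimension, and it happens at most $r$ times.

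\section{The proof}

All our upper bounds are instances of the next theorem. Coefficients which are small integers affect only the width of our Bohr sets, so we list them separately.
\begin{theorem}\label{thm.key}
Suppose that $G$ has exponent $q\geq2$; $r\geq2$; $0\leq t\leq n$; $K\in\N$; and each of $\lambda_{t+1},\dots,\lambda_n$ is multiplication by an integer of absolute value at most $K$. Let $\gamma(j)$ be the number of distinct automorphisms given by words of length at most $j$ in $\lambda_1,\dots,\lambda_t$, and put
\begin{equation*}
V:=\gamma(0)+\dots+\gamma(r-1).
\end{equation*}
If $A_1,\dots,A_r$ are free and $E:=G\setminus(A_1\cup\dots\cup A_r)$, then
\begin{equation*}
\log\frac{|G|}{|E|}=O_n\left(V\log^9r\cdot\min\left\{\log q,\ r(\log^3r)\log(2KV)\right\}\right).
\end{equation*}
\end{theorem}
\begin{proof}
Put $\epsilon:=1/(4nr)$ and let $m$ and $\eta$ be given by Lemma \ref{lem.km}. We construct a decreasing sequence of Bohr sets $B=B(\Gamma,\rho)$, beginning with $\Gamma=\emptyset$ and $\rho=1$. As we go some of the indices $a\in[r]$ become \textbf{marked}. Initially none is, and we shall ensure that
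\begin{equation}\label{eqn.inv}
\sigma(\lambda_i^{-1}A_a,B)\geq\epsilon\text{ for all marked }a\text{ and all }i\in[n].
\end{equation}
By (\ref{eqn.sig}), none of the quantities $\sigma(\lambda_i^{-1}A_a,B)$ ever decreases.

Suppose that we have reached $B=B(\Gamma,\rho)$, and put $d:=\max\{1,|\Gamma|\}$. For $0\leq j\leq5$ let $\tau_j:=(\eta/(40md))^j\rho$, let $\rho_j\in[\tau_j/2,\tau_j]$ be the width obtained by applying Lemma \ref{lem.bohr} (\ref{pt.reg}) to $\tau_j$, and put $B_j:=B(\Gamma,\rho_j)$. Since $4m\rho_{j+1}\leq\eta\tau_j/(10d)$, these sets form an $(m,\eta)$-chain inside $B$. Write $\mu$ for its measure.

If $\mu(E)\geq1/2$ we stop. No point has $\mu$-measure more than $1/|B_1|$, so in this event
\begin{equation}\label{eqn.stop}
|E|\geq|B_1|/2\geq|B_5|/2.
\end{equation}
Otherwise there is some $a\in[r]$ with $\mu(A_a)\geq1/(2r)$, and we have two cases.
\begin{enumerate}
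\item \emph{($a$ is not marked.)} For $y\in B_5$ we have $|(B_1+y)\setminus B_1|\leq\eta|B_1|$ by (\ref{eqn.chain}). Since $\mu$ is an average of translates of $\mu_{B_1}$, it follows that $\mu(A_a+y)\geq\mu(A_a)-\eta$. Hence any probability measure $\nu$ supported in $B_5$ has
\begin{equation*}
\|1_{A_a}\ast\nu\|_\infty\geq\int1_{A_a}\ast\nu\,d\mu=\int\mu(A_a+y)\,d\nu(y)\geq\frac{1}{2r}-\eta\geq\epsilon,
\end{equation*}
which is to say $\sigma(A_a,B_5)\geq\epsilon$. Put
\begin{equation*}
\Gamma':=\Gamma\cup\{\chi\circ\lambda_i:\chi\in\Gamma,\ 1\leq i\leq t\}\quad\text{and}\quad B':=B(\Gamma',\rho_5/K).
\end{equation*}
Then $B'\subset B_5$. Moreover $\lambda_iB'\subset B_5$ for every $i$: for $i\leq t$ by the choice of $\Gamma'$, and for $i>t$ because $|\chi(hx)-1|\leq|h||\chi(x)-1|$ for all $h\in\Z$. By (\ref{eqn.sig}),
\begin{equation*}
\sigma(\lambda_i^{-1}A_a,B')=\sigma(A_a,\lambda_iB')\geq\sigma(A_a,B_5)\geq\epsilon\text{ for all }i\in[n].
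\end{equation*}
We mark $a$ and replace $B$ by $B'$, which preserves (\ref{eqn.inv}).

\item \emph{($a$ is marked.)} Since $A_a$ is free, it is the union of the sets
\begin{equation*}
D_i:=A_a\setminus(\lambda_i^{-1}A_a-\lambda_i^{-1}A_a)\text{ for }i\in[n].
\end{equation*}
Choose $i$ with $\mu(D_i)\geq1/(2nr)\geq\epsilon$. The measure $\mu_{B_0}$ is symmetric and supported in $B$, so by (\ref{eqn.inv}) some translate $A$ of $\lambda_i^{-1}A_a$ has
\begin{equation*}
\mu_{B_0}(A)\geq\sigma(\lambda_i^{-1}A_a,B)\geq\epsilon.
\end{equation*}
As $D_i\cap(A-A)=\emptyset$, Lemma \ref{lem.km} provides a set $\Delta$ of at most $m$ characters. The Bohr set $B':=B(\Gamma\cup\Delta,\eta\rho_5)$ lies in $B_5\cap B(\Delta,\eta)$, and $\sigma$ is unaffected by translating its first argument, so
\begin{equation*}
\sigma(\lambda_i^{-1}A_a,B')\geq(1+c)\sigma(\lambda_i^{-1}A_a,B).
\end{equation*}
We replace $B$ by $B'$.
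\end{enumerate}

For each $a$ the first case occurs at most once. Since the quantities in (\ref{eqn.inv}) lie in $[\epsilon,1]$, the second occurs $O(n\log\epsilon^{-1})=O_n(\log r)$ times for each $a$. The process therefore stops after $O_n(r\log r)$ steps.

It remains to estimate the final Bohr set. Suppose that $a$ is the $j$th index to be marked. The occurrences of the second case for $a$ introduce $O_n(m\log r)=O_n(\log^9r)$ characters in all. After any such character $\chi$ is introduced, the first case occurs at most $r-j$ more times. The characters descended from $\chi$ therefore have the form $\chi\circ w$, where $w$ is a word of length at most $r-j$ in $\lambda_1,\dots,\lambda_t$, and there are at most $\gamma(r-j)$ of these. Every element of $\Gamma$ arises in this way. Summing over $j$, we see that throughout the process
\begin{equation}\label{eqn.rank}
d=O_n(V\log^9r).
\end{equation}

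Each step multiplies the width by at least $(\eta/(2K))(\eta/(40md))^5$. Consequently, when we stop,
\begin{equation}\label{eqn.width}
\log(2\pi/\rho_5)=O_n\left(r(\log r)(\log^2r+\log(2KV))\right)=O_n\left(r(\log^3r)\log(2KV)\right).
\end{equation}
The theorem follows on inserting (\ref{eqn.rank}) and (\ref{eqn.width}) into Lemma \ref{lem.bohr} (\ref{pt.size}) and using (\ref{eqn.stop}).
\end{proof}

A free set cannot contain $0$. So if the $A_a$s colour $G\setminus\{0\}$ then $|E|=1$, and Theorem \ref{thm.key} bounds $\log|G|$.

\begin{proof}[Proof of Theorem \ref{thm.mn}]
The lower bound is (\ref{eqn.low}). For the upper bound apply Theorem \ref{thm.key} with $t=n$ and $K=1$. As $n\geq2$ we have $\gamma(j)\leq2n^j$, whence $V\leq2n^r$ and $\log(2KV)=O_n(r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.ff}]
If $\lambda_1,\dots,\lambda_t$ commute then $\gamma(j)\leq(j+1)^t$, and so $V\leq r^{t+1}$. The upper bound in (\ref{pt.char}) comes from the first term of the minimum in Theorem \ref{thm.key} with $t=n$. Those in (\ref{pt.prime}) come from the second term, with $(t,K)=(n-1,4)$ and $(t,K)=(n,1)$ respectively.

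For the colouring in (\ref{pt.char}), put $s:=\lfloor r/(n+q)\rfloor$, let $\theta$ generate $\F_{q^N}^*$, and take $\lambda_i:=\theta^{s^i}$ for $i\in[n]$. Define
\begin{equation*}
I_0:=\{0,\dots,s-1\}\quad\text{and}\quad I_{j+1}:=I_j+\{0,s,s^2,\dots,s^n\},
\end{equation*}
and, writing $\Tr$ for the trace to $\F_q$, put
\begin{equation*}
U_j:=\{z:\Tr(\theta^ez)=0\text{ for all }e\in I_j\}.
\end{equation*}
These are subgroups with $U_{j+1}=U_j\cap\bigcap_i\lambda_i^{-1}U_j$, so $U_j\rightarrow U_{j+1}$. By considering digits in base $s$ we see that $I_{n(s-1)}$ contains $\{0,\dots,s^{n+1}-1\}$, and hence $\{0,\dots,N-1\}$. The elements $1,\theta,\dots,\theta^{N-1}$ form a basis and the trace form is non-degenerate, so $U_{n(s-1)}=\{0\}$. By Lemmas \ref{lem.seed} and \ref{lem.lay}, $\F_{q^N}^*$ is covered by $qs+n(s-1)\leq r$ free sets.

For the colouring in (\ref{pt.prime}) we replace subgroups by Bohr sets. Taking differences now doubles the width, and the coefficient $4$ is there to compensate. Put $s:=\lfloor r/(2n+7)\rfloor$ and $M:=2^s$, and take
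\begin{equation*}
\lambda_i:=M^{s^i}\text{ for }1\leq i<n,\quad\text{and}\quad\lambda_n:=4.
\end{equation*}
These are non-zero in $\F_p$ because $p$ is odd. This time let
\begin{equation*}
I_0:=\{0,\dots,s-1\}\quad\text{and}\quad I_{j+1}:=I_j+(\{0\}\cup\{s^i:1\leq i<n\}),
\end{equation*}
and put
\begin{equation*}
U(j,\rho):=\{z\in\F_p:\|M^ez/p\|\leq\rho\text{ for all }e\in I_j\}.
\end{equation*}
We claim that
\begin{equation}\label{eqn.moves}
U(j,\rho)\rightarrow U(j+1,2\rho)\quad\text{and}\quad U(j,\rho)\rightarrow U(j,\rho/2)\quad\text{whenever }\rho\leq1/8.
\end{equation}
Indeed, suppose that $z\in U(j,\rho)$ and $\lambda_iz\in U(j,\rho)-U(j,\rho)\subset U(j,2\rho)$ for all $i$. The conditions with $i<n$, together with $z\in U(j,\rho)$, show that $z\in U(j+1,2\rho)$. For $e\in I_j$ we have $\|M^ez/p\|\leq1/8$, so the condition with $i=n$ gives
\begin{equation*}
4\|M^ez/p\|=\|4M^ez/p\|\leq2\rho,
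\end{equation*}
and $z\in U(j,\rho/2)$. This proves (\ref{eqn.moves}).

Put $J:=(n-1)(s-1)$. Using $U(j,1/8)\rightarrow U(j,1/16)\rightarrow U(j+1,1/8)$ we pass from $U(0,1/8)$ to $U(J,1/8)$ in $2J$ steps, and a further $s$ halvings take us to $U(J,1/(8M))$.

This last set is $\{0\}$. To see this, represent one of its elements by an integer $z$ with $|z|<p/2$, and note that $I_J\supset\{0,\dots,s^n-1\}$. We show by induction that
\begin{equation*}
M^e|z|/p\leq1/(8M)\text{ for all }0\leq e<s^n.
\end{equation*}
The case $e=0$ is immediate. If the inequality holds for $e-1$ then $M^e|z|/p\leq1/8$, so $M^e|z|/p=\|M^ez/p\|\leq1/(8M)$. Taking $e=s^n-1$ and recalling that $p\leq2^{s^{n+1}}=M^{s^n}$, we get $|z|\leq1/8$ and hence $z=0$.

By Lemmas \ref{lem.seed} and \ref{lem.lay}, $\F_p^*$ is covered by $8s+2J+s\leq(2n+7)s\leq r$ free sets, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.gp}]
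In any representation we have $\gamma(j)\leq\gamma_H(j)$, so $V\leq r\gamma_H(r)$. The upper bound is then Theorem \ref{thm.key} with $q=2$ and $t=n$.

For the lower bound put $s:=\lfloor r/3\rfloor$. By residual finiteness, $H$ has a finite quotient $Q$ into which the ball of radius $s$ maps injectively. Write $Q_j$ for the image of the ball of radius $j$. Let $H$ act on $G:=\F_2^{[s]\times Q}$ by $(gz)(b,h):=z(b,hg)$, and let $U_j$ be the space of those $z$ which vanish on $[s]\times Q_j$. Since $Q_{j+1}=Q_j\cup\bigcup_iQ_jg_i$, we have $U_j\rightarrow U_{j+1}$. The codimension of $U_0$ is $s$, so Lemmas \ref{lem.seed} and \ref{lem.lay} cover $G\setminus U_s$ by $2s+s\leq r$ free sets. The codimension of $U_s$ is $s\gamma_H(s)$, and the bound follows.

Together the two estimates show that $\log\delta_H(r)^{-1}$ is polynomially bounded exactly when $\gamma_H$ is. By the theorems of Wolf \cite{wol} and Gromov \cite{gro}, a finitely generated group has polynomial growth if and only if it is virtually nilpotent.
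\end{proof}

We close with two remarks. First, a free set contains no configuration of the form $(z,x,x+\lambda_1z,\dots,x+\lambda_nz)$, so our lower bounds also hold for these analogues of Brauer configurations. Secondly, the gap between the exponents $n+1$ and $n+2$ for unrestricted coefficients in Theorem \ref{thm.ff} (\ref{pt.prime}) is caused by the factor $r$ in (\ref{eqn.width}). When $\lambda_n=4$ our colouring shows that this factor is needed, but we have not been able to decide whether it is needed when all $n$ coefficients are generic.

\end{document}
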